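\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Asymptotics of the allele frequency spectrum\\ of every exchangeable coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N_k(n)$ be the number of alleles seen exactly $k$ times in a sample of size $n$, in the infinitely many alleles model. We give an approximate sampling formula which holds for every $\Xi$-coalescent, every mutation rate and every $n$, with constants that depend on none of them. Given the reproduction events, the mean of $N_k(n)$ is within $Ck\log(k+1)$ of a number $m_k(n)$ computed from one scalar equation, and its variance is at most twice its mean. The spectrum satisfies a conditional central limit theorem with explicit covariance; for $k\ge2$, $N_k(n)$ is conditionally asymptotically normal precisely when $m_k(n)\to\infty$. The same equation describes the ranked allele frequencies. As an application, we prove the conjecture of Basdevant and Goldschmidt that $N_k(n)\sim C_kn^\alpha$, $k\ge2$, for the Beta$(2-\alpha,\alpha)$ coalescents with $\alpha\in(0,1)$. The convergence is almost sure, and we identify the random variables $C_k$.
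\end{abstract}

\section{Introduction}

\subsection{Exchangeable random partitions}

By Kingman's theorem \cite{Kingman}, an exchangeable partition of $\N$ is generated by random frequencies $f_1\ge f_2\ge\cdots\ge0$ of sum at most 1. Given these, each integer independently joins block $i$ with probability $f_i$, and otherwise forms a singleton. Write $N_k(n)$ for the number of blocks of size $k$ in the restriction to $[n]=\{1,\ldots,n\}$, and $N(n)=\sum_kN_k(n)$. Write also $p_k(\lambda)=e^{-\lambda}\lambda^k/k!$.

When the frequencies are known, these counts are the subject of the occupancy theory begun by Karlin \cite{Karlin} and surveyed by Gnedin, Hansen and Pitman \cite{GHP}. In population genetics the frequencies are produced by a genealogy, and their law is rarely available. The problem is then to describe the counts directly in terms of the mechanism of reproduction.

\subsection{Coalescents and allelic partitions}

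The genealogies of large neutral populations are modelled by the $\Xi$-coalescents of M\"ohle and Sagitov \cite{MS} and Schweinsberg \cite{Schweinsberg}. We recall Schweinsberg's construction. Let $\Xi$ be a finite measure on $\Delta=\{x:x_1\ge x_2\ge\cdots\ge0,\ \sum x_i\le1\}$ and put $c=\Xi(\{0\})$. Let $\omega$ be a Poisson process on $(0,\infty)\times(\Delta\setminus\{0\})$ with intensity $dt\,\Xi(dx)/\sum x_i^2$. We call $\omega$ the \emph{environment}. Each non-zero co-ordinate of an atom is a \emph{parent} $v$, with a time $t_v$ and a weight $x_v$. At an atom $(t,x)$, each block independently chooses the $i$th parent with probability $x_i$, or else no parent, and blocks with the same parent merge. In addition, each pair of blocks merges at rate $c$. If all atoms have a single parent, this is a $\Lambda$-coalescent \cite{Pitman,Sagitov}, and $\omega$ has intensity $dt\,x^{-2}\Lambda(dx)$.

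Mutations occur at rate $\rho>0$ on each lineage, and each creates a new allele. Following Dong, Gnedin and Pitman \cite{DGP}, we start from active singletons, let only active blocks merge, and freeze each active block at rate $\rho$. The frozen blocks form the \emph{allelic partition}, and $(N_k(n))_{k\ge1}$ is the \emph{allele frequency spectrum}.

For Kingman's coalescent, the law of the spectrum is given by the Ewens sampling formula \cite{Ewens}. In general it satisfies a recursion of M\"ohle \cite{Moehle}, and its asymptotics have been obtained one class of coalescents at a time. Berestycki, Berestycki and Schweinsberg \cite{BBS} showed that $N_k(n)$ is of order $n^{2-\alpha}$ when $\Lambda$ is the Beta$(2-\alpha,\alpha)$ law with $\alpha\in(1,2)$. Berestycki, Berestycki and Limic \cite{BBL} proved almost sure convergence whenever $\Lambda$ has a density with the same behaviour at 0. For the Bolthausen--Sznitman coalescent ($\alpha=1$), Basdevant and Goldschmidt \cite{BG} used a fluid limit to prove that, in probability,
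\begin{equation}\label{eq:BG}
N_1(n)\sim\frac{\rho n}{\log n},\qquad N_k(n)\sim\frac{\rho}{k(k-1)}\frac{n}{(\log n)^2},\quad k\ge2.
\end{equation}
Limic \cite{Limic} treated regular $\Xi$-coalescents which come down from infinity. For the related site frequency spectrum, see Diehl and Kersting \cite{DK} for laws of large numbers and Birkner, Dahmer, Diehl and Kersting \cite{BDDK} for fluctuations in the Beta case. Gonz\'alez Casanova, Mir\'o Pina, Schertzer and Siri-J\'egousse \cite{GMSS} found a random limit for a class of Dirichlet $\Xi$-coalescents.

When $\alpha\in(0,1)$ the coalescent has \emph{dust}: a positive fraction of the individuals remain singletons at positive times. Basdevant and Goldschmidt \cite[Section 4.2]{BG} conjectured that then
\begin{equation}\label{eq:conj}
N_1(n)\sim C_1n,\qquad N_k(n)\sim C_kn^\alpha,\quad k\ge2,
\end{equation}
for strictly positive random variables $C_k$. The linear term was identified by Freund and M\"ohle \cite{FM}, and the collisions of such coalescents were studied by Gnedin, Iksanov and Marynych \cite{GIM}. We know of no proof of \eqref{eq:conj} for $k\ge2$.

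\subsection{The allelic partition of a general coalescent}

The purpose of this paper is to show that a single formula covers all exchangeable coalescents, provided that we condition on $\omega$. We write $\PP_\omega$ and $\E_\omega$ for the conditional law and expectation. The only property of $\omega$ used in Theorems \ref{thm:main}--\ref{thm:freq} is
\begin{equation}\label{eq:sum}
\sum_vx_v^2e^{-\rho t_v}<\infty,
\end{equation}
which holds almost surely because the sum has finite mean.

Let $\phi(y)=e^{-y}-1+y$, and let $u_t(q)$ solve
\begin{equation}\label{eq:u}
u_t(q)=q-\int_0^t\Big(\rho u_s(q)+\frac c2u_s(q)^2\Big)ds-\sum_{v:\,t_v\le t}\phi\big(x_vu_{t_v-}(q)\big).
\end{equation}
This is a fluid approximation to the number of active blocks in a sample of size $q$. The corresponding number of alleles is
\[
\Phi(q)=\rho\int_0^\infty u_t(q)\,dt=b_0q+\int_{(0,\infty)}(1-e^{-qy})M(dy).
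\]
We check in Section \ref{sec:fluid} that $u$ is well defined and that $\Phi$ has this form, with $b_0\ge0$ and $b_0+\int yM(dy)\le1$. For a sample size $n$ and $k\ge1$, put
\[
[F]_k=\frac{(-1)^{k+1}n^k}{k!}F^{(k)}(n),
\]
which is minus the coefficient of $z^k$ in $F(n(1-z))$. Define
\begin{equation}\label{eq:m}
m_k(n)=[\Phi]_k=b_0n\one_{\{k=1\}}+\int p_k(ny)M(dy).
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $c\ge0$, $\rho>0$ and $\omega$ satisfying \eqref{eq:sum}.

(a) For all $n,k\ge1$,
\[
|\E_\omega N_k(n)-m_k(n)|\le Ck\log(k+1),\qquad|\E_\omega N(n)-\Phi(n)|\le C\log(n+1).
\]

(b) For all $n\ge1$ and all $g:\N\to\mathbb R$,
\[
\E_\omega\exp\Big(\sum_kg(k)N_k(n)\Big)\le\exp\Big(\frac12\sum_k(e^{2g(k)}-1)\,\E_\omega N_k(n)\Big).
\]
In particular, $\Var_\omega N_k(n)\le2\,\E_\omega N_k(n)$.

(c) $\PP_\omega$-almost surely, for all sufficiently large $n$ and all $k\le n$,
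\[
|N_k(n)-m_k(n)|\le C\Big(\sqrt{m_k(n)\log n}+k\log n\Big).
\]
\end{thm}

The error in each entry of the spectrum is measured against that entry, rather than against $N(n)$. This is essential in \eqref{eq:conj}, where $n^\alpha$ may be much smaller than $\sqrt{N(n)}$.

To describe the fluctuations, let $\Phi_t$ be the function $\Phi$ computed from the atoms strictly after time $t$, shifted back by $t$. Put
\[
\beta_t(q)=\Phi_t'(u_t(q)),\qquad\Gamma_v(q)=\big(1-e^{-x_vu_{t_v-}(q)}\big)\beta_{t_v}(q),
\]
and, dropping $n$ from the notation,
\begin{equation}\label{eq:Sigma}
\Sigma_{jl}=m_j\one_{\{j=l\}}-\frac1n[q\Phi']_j[q\Phi']_l-\sum_v[\Gamma_v]_j[\Gamma_v]_l-c\int_0^\infty[u_t\beta_t]_j[u_t\beta_t]_l\,dt.
\end{equation}
Note that $[q\Phi']_j=jm_j-(j+1)m_{j+1}$.

\begin{thm}\label{thm:clt}
Let $J\subseteq\{1,\ldots,k\}$ be non-empty, suppose that $m_*=\min_{j\in J}m_j\ge1$, and let $\xi_j\in[-K,K]$ for $j\in J$. Then
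\[
\bigg|\E_\omega\exp\Big(\ii\sum_{j\in J}\xi_j\frac{N_j-m_j}{\sqrt{m_j}}\Big)-\exp\Big(-\frac12\sum_{j,l\in J}\xi_j\xi_l\frac{\Sigma_{jl}}{\sqrt{m_jm_l}}\Big)\bigg|\le\frac{C(k,K)}{\sqrt{m_*}}.
\]
Moreover, $\frac16m_k-C(k)\le\Sigma_{kk}\le m_k$ for every $k\ge2$. The constants depend only on their displayed arguments.
\end{thm}

So fix $k\ge2$ and take any sequence of environments, mutation rates and sample sizes. If $m_k\to\infty$, then $(N_k-m_k)/\sqrt{\Sigma_{kk}}$ is asymptotically standard normal, and $N_k-m_k$ has order exactly $\sqrt{m_k}$. If $m_k$ stays bounded, the integer $N_k$ is tight and there is no normal limit.

Basdevant and Goldschmidt also asked about the ranked allele frequencies $f_i$. These follow the measure $M$. Write $\bar M(y)=M((y,\infty))$.

\begin{thm}\label{thm:freq}
Almost surely, for every $\epsilon\in(0,1)$ and all sufficiently small $y>0$,
\[
(1-\epsilon)\bar M((1+\epsilon)y)-\log^5(1/y)\le\#\{i:f_i>y\}\le(1+\epsilon)\bar M((1-\epsilon)y)+\log^5(1/y).
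\]
\end{thm}

We apply these results to $\Lambda$-coalescents with dust. Let $\bar\nu(y)=\int_{(y,1]}x^{-2}\Lambda(dx)$ and
\[
X_t=e^{-\rho t}\prod_{v:\,t_v\le t}(1-x_v),\qquad R_t=\rho\int_t^\infty\frac{X_s}{X_t}\,ds,\qquad\I_p=\int_0^\infty X_t^\alpha R_t^p\,dt.
\]

\begin{thm}\label{thm:dust}
Suppose that $\Lambda$ has no atom at 0 or 1, and that $\bar\nu$ is regularly varying at 0 with index $-\alpha$, where $\alpha\in(0,1)$. Then, almost surely,
\[
\frac{N_1(n)}n\to R_0,\qquad\frac{N_k(n)}{\bar\nu(1/n)}\to\frac{\alpha\Gamma(k-\alpha)}{k!}\,\I_1\quad\text{for }k\ge2,
\]
and $\#\{i:f_i>y\}\sim\I_1\bar\nu(y)$ as $y\to0$. For almost every $\omega$, the finite-dimensional distributions under $\PP_\omega$ of $\big((N_j(n)-m_j(n))/\sqrt{\bar\nu(1/n)}\big)_{j\ge2}$ converge to those of a centred Gaussian sequence with covariance
\begin{equation}\label{eq:cov}
\one_{\{j=l\}}\frac{\alpha\Gamma(j-\alpha)}{j!}\,\I_1-\frac{\alpha\Gamma(j+l-\alpha)}{2^{j+l-\alpha}\,j!\,l!}\,\I_2.
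\end{equation}
\end{thm}

For the Beta coalescent, $\bar\nu(y)\sim y^{-\alpha}/(\alpha\Gamma(\alpha)\Gamma(2-\alpha))$. Hence \eqref{eq:conj} holds almost surely, with $C_1=R_0$ and
\[
C_k=\frac{\rho\,\Gamma(k-\alpha)}{k!\,\Gamma(\alpha)\Gamma(2-\alpha)}\int_0^\infty X_t^{\alpha-1}\int_t^\infty X_s\,ds\,dt,\qquad k\ge2.
\]
The functional $\int X_t^\alpha dt$ is familiar from regenerative compositions \cite{GPY} and collision counts \cite{GIM}. The extra factor $R_t$ in $\I_1$ is the conditional probability that a small block formed at time $t$ freezes before it next chooses a parent.

Our method follows the alleles forwards in time, as in the flows of Bertoin and Le Gall \cite{BLG1}. The approximation of a rare type by a branching process is classical in this setting \cite{BLG3,BBS}, and a Poisson approximation of individual merging events is used in \cite{GMSS}. What we add is that the errors, summed over all events, are bounded independently of the environment: an event causes an error only to the extent that it merges small blocks, and merging uses small blocks up. The other ingredient is a product inequality for the alleles. It is modelled on the inequality of Carlen, Lieb and Loss \cite{CLL} on the sphere; see Barthe, Cordero-Erausquin, Ledoux and Maurey \cite{BCLM} for Dirichlet laws.

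\section{Fluid limit}\label{sec:fluid}

Since our constants are universal, we can work with a finite model and pass to the limit afterwards. Let $\mathcal B$ be the class of Bernstein functions $F$ with $F(q)\le q$ for $q\ge0$. It is closed under composition and pointwise limits. Each $F\in\mathcal B$ extends to a map of $\{\re q\ge0\}$ into itself, analytic in the interior, with Lipschitz constant $F'(0)\le1$.

A \emph{finite environment} is a list of steps $1,\ldots,S$ of two kinds. A \emph{merging step} has finitely many weights $x_i>0$ of sum at most 1, and acts as an atom of $\omega$ does. At a \emph{freezing step} $s$, each active block freezes independently with probability $\rho_s$. The last step is a freezing step with $\rho_S=1$, and $\rho_s<1$ otherwise. Put $u_0(q)=q$ and
\[
u_s=\Big(1-\sum_ix_i\Big)u_{s-1}+\sum_i\big(1-e^{-x_iu_{s-1}}\big)\qquad\text{or}\qquad u_s=(1-\rho_s)u_{s-1},
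\]
according to the kind of step. Let $\Phi=\sum_s\rho_su_{s-1}$, summed over freezing steps, and let $\Phi_s$ be the same function for the steps $s+1,\ldots,S$. All of these lie in $\mathcal B$. For a parent $v$ of step $s$, put $\Gamma_v=(1-e^{-x_vu_{s-1}})\,\Phi_s'\circ u_s$. Define $m_k$ and $\Sigma$ by \eqref{eq:m} and \eqref{eq:Sigma}, with $c=0$.

Fix an integer $L\ge n^2$, and give each freezing step its own set of $L$ \emph{colours}. We define random probability vectors $Y_s=(Y_{s,a})_a$ on the colours, for $s=S-1,\ldots,0$, starting from $Y_S=0$.
\begin{itemize}
\item At a freezing step, $Y_{s-1}$ is $(1-\rho_s)Y_s$ plus mass $\rho_s/L$ on each colour of step $s$.
\item At a merging step, the parents receive independent colours $a_i$ with law $Y_s$, and $Y_{s-1}=(1-\sum x_i)Y_s+\sum x_i\delta_{a_i}$.
\item Finally, at \emph{step 0}, the $n$ individuals receive independent colours with law $Y_0$.
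\end{itemize}

This colouring of $[n]$ has the same law as the one obtained by running the coalescent and giving each block frozen at step $s$ an independent uniform colour of that step. Indeed, downward induction on $s$ shows that the eventual colours of any number of blocks active after step $s$ are distributed as conditionally independent draws from $Y_s$. So the partition by colour is within total variation distance $\binom n2/L$ of the allelic partition.

Call the parents and the individuals \emph{sites}, and number them $v=1,\ldots,V$ in the order in which they are coloured. Let $\F_v$ be generated by the first $v$ colours, and let $I_{v,a}$ be the indicator that site $v$ has colour $a$. If $v$ is in step $s$, then
\[
y_{v,a}:=\PP(I_{v,a}=1\mid\F_{v-1})=Y_{s,a}.
\]
Say that a random variable \emph{belongs to $a$} if it is a function of $(I_{v,a})_{v\le V}$. The key observation is that $y_{v,a}$ belongs to $a$, being an affine function of $(I_{v',a})_{v'<v}$. So does $n_a$, the number of individuals of colour $a$.

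\begin{prop}\label{prop:product}
If $F_a\ge0$ belongs to $a$ for each colour $a$, then
\[
\E\prod_aF_a\le\prod_a(\E F_a^2)^{1/2}.
\]
If $F_a$ is real and belongs to $a$ for each $a$, then $\Var\sum_aF_a\le2\sum_a\Var F_a$.
\end{prop}

In the next two statements and their proofs, $N_k=\#\{a:n_a=k\}$ and $N=\#\{a:n_a\ge1\}$. No constant depends on $L$ or on the finite environment.

\begin{prop}\label{prop:mean}
The estimates of Theorem \ref{thm:main}(a) hold for the colouring.
\end{prop}

\begin{prop}\label{prop:clt}
The estimates of Theorem \ref{thm:clt} hold for the colouring.
\end{prop}

Let us deduce Theorems \ref{thm:main} and \ref{thm:clt}. Take $F_a=e^{g(n_a)}$, with $g(0)=0$. Then $\E F_a^2\le\exp(\sum_k(e^{2g(k)}-1)\PP(n_a=k))$, so Theorem \ref{thm:main}(b) also holds for the colouring. All of these inequalities involve only the law of a partition of $[n]$ and the numbers $\Phi(n)$, $m_j$, $\Sigma_{jl}$, and they survive when these converge. Letting $L\to\infty$ gives them for finite environments. Two further limits are needed.

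First suppose that $\omega$ has finitely many parents. Between its atoms insert, at each multiple of a small $h>0$, a merging step with the single weight $\sqrt{ch}$ (omitted if $c=0$) and a freezing step with probability $\rho h$. Freeze everything at a large time $T$. An inserted pair of steps has transition matrix $\mathrm{Id}+h\mathcal Q+O(h^{3/2})$, where $\mathcal Q$ generates pairwise merging at rate $c$ and freezing at rate $\rho$. It sends $u$ to $u-h(\rho u+cu^2/2)+O(h^{3/2})$. We therefore have convergent Euler schemes for the partition and for \eqref{eq:u}. The latter converges locally uniformly in complex $q$, so derivatives converge too. An inserted parent at time $t$ has $\Gamma_v=\sqrt{ch}\,(u_t\beta_t+o(1))$, and these parents contribute a Riemann sum for the integral in \eqref{eq:Sigma}. The flow between atoms is
\[
q\mapsto\frac{qe^{-\rho t}}{1+cq(1-e^{-\rho t})/(2\rho)},
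\]
which lies in $\mathcal B$ and has Lipschitz constant $e^{-\rho t}$. Hence
\begin{equation}\label{eq:decay}
|u_t(q)|\le|q|e^{-\rho t},\qquad|\beta_t(q)|\le1,\qquad|\Gamma_v(q)|\le x_v|q|e^{-\rho t_v}.
\end{equation}
Some block is active at time $T$ with probability at most $ne^{-\rho T}$. So we may let $h\to0$ and then $T\to\infty$.

For general $\omega$, add the parents one at a time. Adding $v$ changes the allelic partition only if two active blocks choose $v$, which has probability at most $\binom n2x_v^2e^{-\rho t_v}$. Since $|\phi(y)|\le|y|^2/2$ for $\re y\ge0$, it changes $u_t(q)$ by at most $\frac12|q|^2x_v^2e^{-\rho t_v}e^{-\rho t}$. By \eqref{eq:sum}, the laws of the partitions converge, and $u_t$, $\Phi$, $\Phi_t$ converge to elements of $\mathcal B$. The limit $u$ solves \eqref{eq:u}, and is the only locally bounded solution by Gronwall's lemma. It satisfies $u_t'(0)=e^{-\rho t}$, so $u_t$ maps the open half-plane into itself and $\beta_t$ converges there. Then $\Sigma$ converges by \eqref{eq:decay} and dominated convergence. This proves Theorem \ref{thm:clt} and parts (a) and (b) of Theorem \ref{thm:main}.

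Finally, let $N_A=\sum_{k\in A}N_k(n)$ and $\mu=\E_\omega N_A$. By (b), the moment generating function of $N_A/2$ is at most that of a Poisson variable with the same mean. Hence $\Var_\omega N_A\le2\mu$ and, by the Chernoff bound,
\begin{equation}\label{eq:tail}
\PP_\omega(|N_A-\mu|\ge b)\le2\exp\Big(-\frac{b^2}{4\mu+2b}\Big),\qquad b>0.
\end{equation}
Part (c) follows from (a), \eqref{eq:tail} and the Borel--Cantelli lemma.

\section{Proofs}

We begin with an elementary inequality.

\begin{lemma}\label{lem:one}
If $(y_a)$ is a finite probability vector and $\xi_a,\chi_a\ge0$, then
\[
\sum_ay_a\xi_a\prod_{b\ne a}\chi_b\le\prod_a\big(y_a\xi_a^2+(1-y_a)\chi_a^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity we may take all $y_a>0$ and $\chi_a=1$. The claim becomes $(\sum y_a\xi_a)^2\le\prod(1+y_a(\xi_a^2-1))$, which is an equality if there is only one index. Otherwise, replace two indices by a single one with $y=y_1+y_2$ and $\xi=(y_1\xi_1+y_2\xi_2)/y$. The left side is unchanged. The right side does not increase, because
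\begin{align*}
\prod_{a=1}^2\big(1+y_a(\xi_a^2-1)\big)-\big(1+y(\xi^2-1)\big)&=y_1y_2\Big(\frac{(\xi_1-\xi_2)^2}y+(\xi_1^2-1)(\xi_2^2-1)\Big)\\
&\ge y_1y_2(\xi_1\xi_2-1)^2.
\end{align*}
The result follows by induction.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:product}}

Let $H_{v,a}=\E[F_a^2\mid\F_v]^{1/2}$. Since every $y_{v,a}$ belongs to $a$, downward induction on $v$ shows that $H_{v,a}$ is a function of $(I_{v',a})_{v'\le v}$. Given $\F_{v-1}$, it thus takes one value $\xi_a$ if $I_{v,a}=1$ and one value $\chi_a$ otherwise. Lemma \ref{lem:one} says that $\prod_aH_{v,a}$ is a supermartingale. Comparing $v=V$ with $v=0$ gives the first claim. For the second, apply the first to $\exp(\epsilon(F_a-\E F_a))$ and compare the terms of order $\epsilon^2$. \qed

\subsection*{Proof of Proposition \ref{prop:mean}}

Fix $k\ge1$ and a real function $g$ on the non-negative integers which vanishes outside $\{1,\ldots,k\}$. Put $\|g\|=\sum_j|g(j)|$, $\eta=1/(k+1)$ and $r=1-\eta$.

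We replace the indicators by Poisson variables one at a time, in the manner of Lindeberg. Given $\F_{v-1}$ and an integer $b\ge0$, continue the history of the single colour $a$ as follows. Set $I_{v,a}=b$, and at each later site $v'$ let $I_{v',a}$ be Poisson with mean $y_{v',a}$, where $y_{v',a}$ is computed by the same affine rule as before. Let $h_{v,a}(b)$ be the expectation of $g(n_a)$ in this continuation, $n_a$ being the sum of the $I_{v',a}$ over step 0. Put $G_{v,a}=h_{v,a}(I_{v,a})$, and let $G_{0,a}$ be the expectation when all sites are Poisson. Then $G_{V,a}=g(n_a)$ and $G_{v-1,a}=\sum_bp_b(y_{v,a})h_{v,a}(b)$. Dropping the subscripts on $y$, $I$ and $h$, we have
\begin{equation}\label{eq:doob}
G_{v,a}-G_{v-1,a}=D_{v,a}(I-y)+\delta_{v,a},
\end{equation}
where
\[
D_{v,a}=h(1)-h(0),\qquad\delta_{v,a}=(1-y)h(0)+yh(1)-\sum_bp_b(y)h(b).
\]
These quantities belong to $a$, and $|h|,|D_{v,a}|\le\|g\|$. Both terms in \eqref{eq:doob} vanish if $y=0$, so we need only consider colours which have already been introduced.

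Suppose that such a colour has $Y_{s,a}=y$ and that all remaining sites are Poisson. By induction on $s$, the generating function of $n_a$ is then $\exp(-yu_s(n(1-z)))$. A colour of step $s$ starts from $Y_{s-1,a}=\rho_s/L$. For $|z|\le1$ and $q=n(1-z)$ we have $\sum_s\rho_s|u_{s-1}(q)|\le|q|\le2n$, and so
\[
\Big|\sum_sL\big(e^{-\rho_su_{s-1}(q)/L}-1\big)+\Phi(q)\Big|\le\frac{2n^2}L\le2.
\]
Also $|G_{0,a}|\le\|g\|\rho_su_{s-1}(n)/L$ for a colour of step $s$. Using Cauchy's estimate for the first bound, we get
\begin{equation}\label{eq:start}
\Big|\sum_aG_{0,a}-\sum_jg(j)m_j\Big|\le2\|g\|,\qquad\sum_aG_{0,a}^2\le\|g\|^2.
\end{equation}

To bound the $\delta_{v,a}$ we need more notation. For $0\le s<S$, let
\[
\bar u_s=u_s(n),\qquad\pi_s(z)=1-\frac{u_s(n(1-z))}{\bar u_s},\qquad\theta_s=\pi_s(r).
\]
Each $\pi_s$ is the generating function of a law on $\{1,2,\ldots\}$, which we think of as the size of a typical active block. We have $\pi_0(z)=z$, and $\pi_s$ is unchanged by a freezing step. Set $\pi_{-1}(z)=z$ and $\theta_{-1}=r$. For a merging step $s$, put
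\[
\lambda_i=x_i\bar u_{s-1},\qquad w_i(\zeta)=1-e^{-\lambda_i(1-\zeta)},\qquad d=\Big(1-\sum_ix_i\Big)\bar u_{s-1}.
\]
For step 0, put $w_i(\zeta)=1-\zeta$ for $1\le i\le n$, and $d=0$. In both cases let
\[
\bar w_i=w_i(0),\qquad U_s(\zeta)=d(1-\zeta)+\sum_iw_i(\zeta),\qquad\kappa_s=\frac1{2\bar u_s}\sum_i\bar w_i^2.
\]
Then $u_s(n(1-z))=U_s(\pi_{s-1}(z))$ and $\bar u_s=d+\sum\bar w_i$, so $\kappa_s\le1/2$. The function $P_s=1-U_s/\bar u_s$ also generates a law on $\{1,2,\ldots\}$, and $\pi_s=P_s\circ\pi_{s-1}$. The following lemma is the source of our uniform constants.

\begin{lemma}\label{lem:budget}
Summing over step 0 and all merging steps, $\sum_s\kappa_s\theta_{s-1}\le\frac12+2\log(k+1)$.
\end{lemma}

\begin{proof}
Since $\sinh\lambda\ge\lambda$,
\begin{equation}\label{eq:sinh}
\tfrac12(1-e^{-\lambda})^2\le1-e^{-\lambda}-\lambda e^{-\lambda}.
\end{equation}
So, at a merging step, the law generated by $P_s$ gives mass at least $\kappa_s$ to $\{2,3,\ldots\}$. Hence $\theta_s\le(1-\kappa_s)\theta_{s-1}+\kappa_s\theta_{s-1}^2$, that is,
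\[
1-\theta_s\ge(1-\theta_{s-1})(1+\kappa_s\theta_{s-1}).
\]
As $1-\theta_0=\eta$, the product of $1+\kappa_s\theta_{s-1}$ over merging steps is at most $k+1$. Now use $t\le2\log(1+t)$ for $t\in[0,1]$. Step 0 contributes at most $1/2$.
\end{proof}

For an analytic function $f$, let $\langle g,f\rangle_s$ be the sum over $j\ge1$ of $g(j)$ times the coefficient of $z^j$ in $f(\pi_{s-1}(z))$. Suppose that $|f|\le B$ on $\{|\zeta|\le r\}$. For $|z|\le r$ we have $|\pi_{s-1}(z)|\le\theta_{s-1}\le r$, so the Schwarz lemma gives $|f(\pi_{s-1}(z))-f(0)|\le2B\theta_{s-1}/r$. By Cauchy's estimate and $r^{-k-1}\le4$,
\begin{equation}\label{eq:schwarz}
|\langle g,f\rangle_s|\le8\|g\|\,\theta_{s-1}B.
\end{equation}

Let $v$ be the $i$th site of step $s$, let $y=Y_{s,a}>0$, and write $I_j$ for the indicator that the $j$th site of this step has colour $a$. The generating function found above shows that $h_{v,a}(b)=\langle g,A_{v,a}(1-w_i)^b\rangle_s$, where
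\[
A_{v,a}(\zeta)=\exp\Big(-yd(1-\zeta)-y\sum_{j>i}w_j(\zeta)\Big)\prod_{j<i}(1-w_j(\zeta))^{I_j}.
\]
Consequently,
\begin{equation}\label{eq:Ddelta}
D_{v,a}=-\langle g,A_{v,a}w_i\rangle_s,\qquad\delta_{v,a}=-\langle g,A_{v,a}\,\phi(yw_i)\rangle_s.
\end{equation}
Each $1-w_j$ is a probability generating function with constant term $1-\bar w_j$. So, for $|\zeta|\le r$,
\begin{equation}\label{eq:w}
|w_j|\le2\bar w_j,\qquad|1-w_j|\le1-\eta\bar w_j,\qquad\re w_j\ge\eta\bar w_j.
\end{equation}
On this disc, therefore,
\[
|A_{v,a}|\le\bar A_{v,a}:=\exp\Big(-\eta y\Big(d+\sum_{j>i}\bar w_j\Big)\Big)\prod_{j<i}(1-\eta\bar w_j)^{I_j}\le1.
\]
Given $Y_s$, the $I_j$ are independent with mean $y$, so $\E[\bar A_{v,a}\mid Y_s]\le e^{-\eta y(\bar u_s-\bar w_i)}\le e^{1-\eta y\bar u_s}$. Since $te^{1-t}\le1$ and $\sum_aY_{s,a}=1$, it follows that
\begin{equation}\label{eq:Abar}
\E\sum_ay_{v,a}^2\bar A_{v,a}\le\min\Big(1,\frac1{\eta\bar u_s}\Big).
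\end{equation}
By \eqref{eq:schwarz}--\eqref{eq:w},
\[
|D_{v,a}|\le16\|g\|\theta_{s-1}\bar w_i\bar A_{v,a},\qquad|\delta_{v,a}|\le16\|g\|\theta_{s-1}\bar w_i^2\,y^2\bar A_{v,a}.
\]
Summing with the help of \eqref{eq:Abar} and Lemma \ref{lem:budget}, we obtain
\begin{align}
\E\sum_{v,a}|\delta_{v,a}|&\le\frac{32\|g\|}\eta\sum_s\kappa_s\theta_{s-1}\le Ck\log(k+1)\|g\|,\label{eq:drift}\\
\E\sum_{v,a}y_{v,a}^2D_{v,a}^2&\le\frac{512\|g\|^2}\eta\sum_s\kappa_s\theta_{s-1}\le C(k)\|g\|^2.\label{eq:small}
\end{align}
The estimate for $\E N_k$ follows from \eqref{eq:doob}, \eqref{eq:start} and \eqref{eq:drift}, with $g=\one_{\{k\}}$.

If we stop the sum just before step 0, the same argument gives
\begin{equation}\label{eq:poisson}
\Big|\E\sum_ap_j(nY_{0,a})-m_j(n)\Big|\le Cj\log(j+1),\qquad j\ge1.
\end{equation}
Here step 0 enters only through a Poisson variable of mean $nY_{0,a}$. So \eqref{eq:poisson} holds for all real $n\in(0,\sqrt L\,]$, a fact which we will use below.

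For the total number of colours, use \eqref{eq:doob} with the function $\one_{\{j\ge1\}}$ in place of $g$. Then $\sum_aG_{0,a}$ is within 2 of $\Phi(n)$, and $\delta_{v,a}=A_{v,a}(0)\phi(y\bar w_i)$. By \eqref{eq:Abar} with $\eta=1/2$, step $s$ contributes at most $\min(\kappa_s\bar u_s,2\kappa_s)\le1$ to $\E\sum|\delta_{v,a}|$. The right side of \eqref{eq:sinh} is at most $\phi(\lambda)$, so $\kappa_s\bar u_s\le\bar u_{s-1}-\bar u_s$ at a merging step. Such a step therefore contributes at most
\[
3\min\Big(1,\frac{\bar u_{s-1}-\bar u_s}{1+\bar u_s}\Big)\le3\log_2\frac{1+\bar u_{s-1}}{1+\bar u_s}.
\]
Since $\bar u_s$ is non-increasing, these terms sum to at most $3\log_2(1+n)$. \qed

\subsection*{Proof of Proposition \ref{prop:clt}}

We keep the notation of the previous proof, and put $\tau^2=\sum_jg(j)^2m_j$. Let $Z_v=\sum_{v'\le v}\sum_aD_{v',a}(I_{v',a}-y_{v',a})$. This is a martingale with increments bounded by $2\|g\|$, and we have shown that
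\begin{equation}\label{eq:approx}
\E\Big|\sum_jg(j)(N_j-m_j)-Z_V\Big|\le C(k)\|g\|.
\end{equation}
The conditional variance of its $v$th increment is
\[
Q_v=W_v-\gamma_v^2,\qquad\text{where}\quad W_v=\sum_ay_{v,a}D_{v,a}^2,\quad\gamma_v=\sum_ay_{v,a}D_{v,a}.
\]
Write $Q=\sum_vQ_v$ and $W=\sum_vW_v$. We treat the two parts of $Q$ in turn.

\begin{lemma}\label{lem:W}
We have $\E W\le\tau^2+C(k)\|g\|^2$ and $\E|W-\tau^2|\le C(k)\|g\|(\tau+\|g\|)$.
\end{lemma}

\begin{proof}
Given $\F_{v-1}$, the variable $G_{v,a}$ has mean $G_{v-1,a}+\delta_{v,a}$ and variance $y(1-y)D_{v,a}^2$. Hence
\begin{equation}\label{eq:square}
G_{v,a}^2-G_{v-1,a}^2=\big(h(1)^2-h(0)^2\big)(I-y)+y(1-y)D_{v,a}^2+\delta'_{v,a},
\end{equation}
with $|\delta'_{v,a}|\le2\|g\||\delta_{v,a}|$. Sum over $v$ and $a$, and use \eqref{eq:start}, \eqref{eq:drift} and \eqref{eq:small}. This gives
\[
\E\Big|W+Z'-\sum_ag(n_a)^2\Big|\le C(k)\|g\|^2,
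\]
where $Z'$ is the sum of the martingale differences in \eqref{eq:square}. Since $|h(1)^2-h(0)^2|\le2\|g\||D_{v,a}|$, we have $\E Z'^2\le4\|g\|^2\E W$. By Proposition \ref{prop:mean}, the mean of $\sum_ag(n_a)^2$ is within $C(k)\|g\|^2$ of $\tau^2$, which proves the first claim. By Proposition \ref{prop:product}, its variance is at most $2\E\sum_ag(n_a)^4\le2\|g\|^2(\tau^2+C(k)\|g\|^2)$. The second claim follows.
\end{proof}

For the $i$th site $v$ of step $s$, let $\bar\gamma_v=-\langle g,w_i\,\Phi_s'\circ U_s\rangle_s$. This equals $\sum_jg(j)[\Gamma_v]_j$ if $v$ is a parent, and $n^{-1}\sum_jg(j)[q\Phi']_j$ if $v$ is an individual. Thus
\[
\sigma^2:=\tau^2-\sum_v\bar\gamma_v^2=\sum_{j,l}g(j)g(l)\Sigma_{jl}.
\]

\begin{lemma}\label{lem:gamma}
We have $\E\sum_v|\gamma_v^2-\bar\gamma_v^2|\le C(k)\|g\|(\tau+\|g\|)$.
\end{lemma}

\begin{proof}
Since $\sum_v\gamma_v^2\le W$, Lemma \ref{lem:W} and the Cauchy--Schwarz inequality reduce the claim to $\E\sum_v(\gamma_v-\bar\gamma_v)^2\le C(k)\|g\|^2$. Proposition \ref{prop:product} and \eqref{eq:small} give $\sum_v\Var\gamma_v\le C(k)\|g\|^2$, so it remains to compare $\E\gamma_v$ with $\bar\gamma_v$.

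Let $|\zeta|\le r$ and $y=Y_{s,a}$. Then
\[
\E[A_{v,a}\mid Y_s]=e^{-yd(1-\zeta)}\prod_{j<i}(1-yw_j)\prod_{j>i}e^{-yw_j}.
\]
We compare this with $e^{-yU_s}$ one factor at a time. By \eqref{eq:w}, both $1-yw_j$ and $e^{-yw_j}$ have modulus at most $e^{-\eta y\bar w_j}$, and they differ by at most $2y^2\bar w_j$. Also $|1-e^{-yw_i}|\le2y$. So
\begin{equation}\label{eq:bias1}
\big|\E[A_{v,a}\mid Y_s]-e^{-yU_s}\big|\le2e^2(y^2\bar u_s+y)e^{-\eta y\bar u_s}\le\frac{C(k)}{\bar u_s}.
\end{equation}
Next apply \eqref{eq:poisson} to the environment formed by steps $s+1,\ldots,S$, with $\bar u_s$ in place of $n$. Call the differences appearing there $e_j$. We have $U_s=\bar u_s(1-P_s)$ with $|P_s|\le r$, and expansion in powers of $P_s$ gives
\begin{equation}\label{eq:bias2}
\Big|\E\sum_aY_{s,a}e^{-Y_{s,a}U_s}-\Phi_s'(U_s)\Big|=\frac1{\bar u_s}\Big|\sum_{j\ge1}je_jP_s^{j-1}\Big|\le\frac{C(k)}{\bar u_s}.
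\end{equation}
Both $\E\sum_aY_{s,a}A_{v,a}$ and $\Phi_s'(U_s)$ have modulus at most 1. By \eqref{eq:bias1} and \eqref{eq:bias2}, they therefore differ by at most $C(k)\min(1,1/\bar u_s)$. From \eqref{eq:schwarz} and \eqref{eq:Ddelta} we deduce that
\[
|\E\gamma_v-\bar\gamma_v|\le C(k)\|g\|\,\theta_{s-1}\bar w_i\min(1,1/\bar u_s).
\]
Over step $s$, the squares of these bounds sum to at most $C(k)\|g\|^2\kappa_s\theta_{s-1}$. Lemma \ref{lem:budget} completes the proof.
\end{proof}

The two lemmas give
\begin{equation}\label{eq:bracket}
\E|Q-\sigma^2|\le C(k)\|g\|(\tau+\|g\|).
\end{equation}
We now use the standard argument for the martingale central limit theorem. Let $B=2\|g\|$ and $T_v=(\E Q-\sum_{v'\le v}Q_{v'})_+$, which is $\F_{v-1}$-measurable. By Taylor's theorem,
\[
\big|\E[e^{\ii(Z_v-Z_{v-1})}\mid\F_{v-1}]-e^{-Q_v/2}\big|\le(B+B^2)Q_v.
\]
So the $v$th increment of $\exp(\ii Z_v-T_v/2)$ has conditional mean of modulus at most $(B+B^2)Q_v+\frac12(Q_v-T_{v-1}+T_v)$. The last terms sum to $\frac12(Q-\E Q)_+$, while $T_V=(\E Q-Q)_+$. Hence
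\begin{equation}\label{eq:mclt}
\big|\E e^{\ii Z_V}-e^{-\E Q/2}\big|\le(B+B^2)\E Q+\tfrac12\E|Q-\E Q|.
\end{equation}
Take $g(j)=\xi_j/\sqrt{m_j}$ for $j\in J$, and $g=0$ elsewhere. Then $\|g\|\le kK/\sqrt{m_*}$ and $\tau^2\le kK^2$. The bound on the characteristic function follows from \eqref{eq:approx}, \eqref{eq:bracket} and \eqref{eq:mclt}.

The inequality $\Sigma_{kk}\le m_k$ is clear from \eqref{eq:Sigma}. For the lower bound, let $k\ge2$ and $g=\one_{\{k\}}$, and write $\sum^0$ for a sum over step 0. Each $Q_v$ is non-negative, so \eqref{eq:bracket} and Lemma \ref{lem:gamma} give
\[
\Sigma_{kk}\ge\E{\sum}^0W_v-{\sum}^0\bar\gamma_v^2-C(k)(1+\sqrt{m_k}).
\]
For $j\ge2$ we have $\sup_\lambda p_j(\lambda)=p_j(j)\le2e^{-2}$. Summing \eqref{eq:square} over step 0 and using \eqref{eq:poisson},
\[
\E{\sum}^0W_v\ge\E N_k-\E\sum_ap_k(nY_{0,a})^2-C(k)\ge(1-2e^{-2})m_k-C(k).
\]
Since $\int yM(dy)\le1$, the Cauchy--Schwarz inequality gives
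\[
{\sum}^0\bar\gamma_v^2=\frac1n\Big(\int(k-ny)p_k(ny)M(dy)\Big)^2\le m_k\sup_{\lambda>0}\frac{(k-\lambda)^2}\lambda p_k(\lambda).
\]
The supremum is attained at a point where $(k-\lambda)^2=k+\lambda$, and there the function equals $p_{k-1}(\lambda)+p_k(\lambda)$. This is at most $4e^{-2}$ if $k\ge3$. If $k=2$, the points are $(5\pm\sqrt{17})/2$ and both values are below $0.35<4e^{-2}$. Since $1-6e^{-2}>1/6$, we conclude that $\Sigma_{kk}\ge m_k/6-C(k)$. \qed

\subsection*{Proof of Theorem \ref{thm:freq}}

Fix $\epsilon\in(0,1)$, and put $k=\lceil\log^2n\rceil$ and $y_n=k/n$. Let $N_{\ge k}=N(n)-\sum_{j<k}N_j(n)$ and $m_{\ge k}=\Phi(n)-\sum_{j<k}m_j(n)$. By Theorem \ref{thm:main}(a), \eqref{eq:tail} and the Borel--Cantelli lemma, almost surely
\[
|N_{\ge k}-m_{\ge k}|\le\epsilon m_{\ge k}+o(\log^5n).
\]
Let $\chi$ be binomial$(n,y)$ or Poisson$(ny)$. For large $n$, the Chernoff bounds give
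\[
\PP(\chi\ge k)\le yn^{-2}\ \text{ if }y\le(1-\epsilon)y_n,\qquad\PP(\chi<k)\le yn^{-2}\ \text{ if }y\ge(1+\epsilon)y_n.
\]
(For the first, use $\PP(\chi\ge k)\le(be^{1-b})^k\le eb\,((1-\epsilon)e^\epsilon)^{k-1}$, with $b=ny/k$.) Recall that $\sum f_i\le1$ and $\int yM(dy)\le1$. By the paintbox description and the Borel--Cantelli lemma, almost surely for large $n$,
\[
\#\{i:f_i>(1+\epsilon)y_n\}\le N_{\ge k}\le\#\{i:f_i>(1-\epsilon)y_n\}.
\]
By \eqref{eq:m}, similarly,
\[
\bar M((1+\epsilon)y_n)-1\le m_{\ge k}\le\bar M((1-\epsilon)y_n)+1.
\]
The theorem follows, since $y_{n+1}/y_n\to1$, $\log(1/y_n)\sim\log n$ and $\epsilon$ is arbitrary. \qed

\subsection*{Proof of Theorem \ref{thm:dust}}

We use Karamata's theorems and Potter's bounds in the form given in \cite[Sections 1.5 and 1.7]{BGT}. We first need a law of large numbers for the environment.

\begin{lemma}\label{lem:lln}
Almost every $\omega$ has the following property. Suppose that $H_n\to H$ uniformly on compact subsets of $[0,\infty)\times(0,\infty)$, that $H$ is continuous Lebesgue-almost everywhere, and that $|H_n(t,y)|\le C\min(1,ye^{-\rho t})$ for some $C<\infty$. Then
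\[
\frac1{\bar\nu(1/n)}\sum_vH_n(t_v,nx_v)\to\int_0^\infty\!\!\int_0^\infty H(t,y)\,\alpha y^{-\alpha-1}\,dy\,dt.
\]
\end{lemma}

\begin{proof}
By the strong law for the Poisson process, almost surely $\#\{v:t_v\le t,\,nx_v>y\}/\bar\nu(1/n)\to ty^{-\alpha}$ for all $t,y>0$. This gives the convergence on every rectangle $[0,T)\times[1/B,B]$.

To control the rest, let
\[
K_j=\sup_{x>0}\frac{\#\{v:j\le t_v<j+1,\ x_v>x\}}{1+\bar\nu(x)},\qquad\ell(b)=b\int_0^{1\wedge(1/b)}(1+\bar\nu(x))\,dx.
\]
The $K_j$ are identically distributed, and have finite mean by Doob's inequality for the Poisson process on dyadic intervals. So $\sum_jK_je^{-\alpha\rho j/2}<\infty$ almost surely. By Fubini's theorem,
\[
\sum_{j\le t_v<j+1}\min(1,bx_v)\le K_j\ell(b).
\]
The function $\ell$ is linear on $[0,1]$, and $\ell(b)\sim\bar\nu(1/b)/(1-\alpha)$ as $b\to\infty$. By Potter's bounds, $\ell(\epsilon n)\le C\epsilon^{\alpha/2}\ell(n)$ for $\epsilon\le1\le n$. For integer $T$, the terms with $t_v\ge T$ thus contribute at most $C\ell(n)\sum_{j\ge T}K_je^{-\alpha\rho j/2}$. Those with $t_v<T$ and $nx_v\notin[1/B,B]$ contribute at most
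\[
C\big(B^{-1}\ell(Bn)+\ell(n/B)\big)\sum_{j<T}K_j\sim C(B^{\alpha-1}+B^{-\alpha})\,\ell(n)\sum_{j<T}K_j.
\]
Let $n$, $B$ and $T$ tend to infinity, in that order.
\end{proof}

As $\alpha<1$, almost surely $\sum_vx_ve^{-\rho t_v}<\infty$ and $X_t>0$ for all $t$. Fix such an $\omega$ for which Lemma \ref{lem:lln} holds. Then $0<R_t\le1$ and $0<\I_p<\infty$.

At an atom, $u$ jumps to $(1-x_v)u+(1-e^{-x_vu})$. Variation of constants, followed by integration in $t$, gives
\begin{align}
u_t(q)&=qX_t+\sum_{t_v\le t}\frac{X_t}{X_{t_v}}\big(1-e^{-x_vu_{t_v-}(q)}\big),\notag\\
\Phi(q)&=qR_0+\sum_vR_{t_v}\big(1-e^{-x_vu_{t_v-}(q)}\big).\label{eq:Phidust}
\end{align}
The second formula also applies to $\Phi_t$, in the shifted environment. By \eqref{eq:decay}, for $t\le T$ and $\re q\ge0$, both $|u_t(q)-qX_t|$ and $|\Phi_t(q)-qR_t|$ are at most
\[
2\sum_v\min\big(1,x_v|q|e^{\rho(T-t_v)}\big),
\]
which is $o(|q|)$ as $|q|\to\infty$, by dominated convergence. Since $X_T>0$, Cauchy's estimate now shows that, uniformly for $t\le T$ and $|z|\le1/2$,
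\[
n^{-1}u_{t-}(n(1-z))\to(1-z)X_{t-},\qquad\beta_t(n(1-z))\to R_t.
\]
For each $j\ge1$, the two functions
\[
(t,y)\mapsto R_t\big[1-e^{-yu_{t-}/n}\big]_j\qquad\text{and}\qquad(t,y)\mapsto\big[(1-e^{-yu_{t-}/n})\beta_t\big]_j
\]
therefore converge to $R_tp_j(yX_{t-})$, uniformly on compact sets. By \eqref{eq:decay}, both are bounded by $C(j)\min(1,ye^{-\rho t})$.

Apply Lemma \ref{lem:lln} to the first function. By \eqref{eq:Phidust},
\[
\frac{m_j(n)-nR_0\one_{\{j=1\}}}{\bar\nu(1/n)}\to\int_0^\infty\!\!\int_0^\infty R_tp_j(yX_t)\,\alpha y^{-\alpha-1}dy\,dt=\frac{\alpha\Gamma(j-\alpha)}{j!}\,\I_1.
\]
As $\bar\nu(1/n)$ grows faster than any power of $\log n$, Theorem \ref{thm:main}(c) gives the almost sure limits of the spectrum.

The same lemma gives $\Phi(n)-nR_0\sim\Gamma(1-\alpha)\I_1\bar\nu(1/n)$. Thus $b_0=R_0$, and the left side equals $n\int_0^\infty e^{-ny}\bar M(y)\,dy$. By Karamata's Tauberian theorem and the monotonicity of $\bar M$, we get $\bar M(y)\sim\I_1\bar\nu(y)$. Theorem \ref{thm:freq} then gives the asymptotics of the frequencies.

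Finally, apply Lemma \ref{lem:lln} to a product of two functions of the second kind:
\[
\frac1{\bar\nu(1/n)}\sum_v[\Gamma_v]_j[\Gamma_v]_l\to\I_2\int_0^\infty p_j(y)p_l(y)\,\alpha y^{-\alpha-1}dy=\frac{\alpha\Gamma(j+l-\alpha)}{2^{j+l-\alpha}j!\,l!}\,\I_2.
\]
For $j,l\ge2$, the second term of \eqref{eq:Sigma} is $O(\bar\nu(1/n)^2/n)=o(\bar\nu(1/n))$. So $\Sigma_{jl}/\bar\nu(1/n)$ converges to \eqref{eq:cov}, and Theorem \ref{thm:clt} completes the proof. \qed

\section{Comments}

\subsection{Kingman's coalescent and sharpness}

For Kingman's coalescent, $c=1$ and $\omega$ is empty. With $\theta=2\rho$, we find
\[
\Phi(q)=\theta\log(1+q/\theta),\qquad M(dy)=\theta e^{-\theta y}\frac{dy}y,\qquad m_k(n)=\frac\theta k\Big(\frac n{n+\theta}\Big)^k.
\]
The means $\theta/k$ from the Ewens sampling formula appear as $n\to\infty$. This example also shows that the factor 2 in Theorem \ref{thm:main}(b) is sharp. For $n=2$ we have $N_1\in\{0,2\}$, so $\Var N_1/\E N_1=2-\E N_1$, which tends to 2 as $\rho\to0$. We do not claim that the dependence $k\log(k+1)$ in part (a) is sharp. Nor do our results identify the limit law of $N_k(n)$ when $m_k(n)$ stays bounded.

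\subsection{Coalescents without dust}

If the sum in \eqref{eq:u} is replaced by its compensator, the equation becomes $\dot u=-\rho u-\psi(u)$, where $\psi(q)=\int\phi(qx)x^{-2}\Lambda(dx)$. This gives $\Phi'(q)=\rho q/(\rho q+\psi(q))$, which agrees with the formula for $N(n)$ in \cite{BBL}. For the Bolthausen--Sznitman coalescent, where $\psi(q)\sim q\log q$, its coefficients have the asymptotics in \eqref{eq:BG}. We mention this only as a formal comparison. Theorem \ref{thm:dust} shows that the replacement fails in general. Theorems \ref{thm:main} and \ref{thm:clt} reduce the question of when it is valid, and of the unconditional fluctuations, to the study of the scalar equation \eqref{eq:u}.

\subsection{Other population models}

The Poisson structure of $\omega$ played no part before Theorem \ref{thm:dust}, so the rates of the reproduction events may vary arbitrarily with time, subject to \eqref{eq:sum}. The estimates for finite environments also apply to discrete populations. A Wright--Fisher generation of size $P$ is a merging step with $P$ weights equal to $1/P$, and mutation in one generation is a freezing step. Our error bounds therefore hold for every sequence of population sizes, and for samples as large as the whole population.

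\end{document}
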